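\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\title[Homogenization and hydrodynamics on random clusters]
{Exclusion processes and random walks on random infinite clusters:
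a short proof of homogenization and of the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let the bonds of $\bbZ^d$ carry bounded, stationary and ergodic
conductances, whose positive values form a unique infinite cluster.
Faggionato proved that, in almost every environment, the random walk
on this cluster homogenizes and the exclusion process has a heat
equation as hydrodynamic limit. We give a short proof of both
theorems. We write down an approximate solution of the resolvent
equation together with an approximate current, and we control the
error by one energy inequality. Two--scale convergence, compactness
and the non--degeneracy of the diffusion matrix are not needed.

\medskip

\noindent\emph{Key words}: random conductances, infinite cluster,
exclusion process, homogenization, approximate correctors.

\smallskip

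\noindent\emph{AMS subject classification}: 60K35, 60K37, 35B27.
\end{abstract}

\section{Introduction}

We assign to each bond $b$ of $\bbZ^d$, $d\geq2$, a random conductance
$\om(b)\in[0,c_0]$. The field $\om$ is stationary and ergodic, and the
bonds of positive conductance form almost surely exactly one infinite
cluster $\cC$. Nothing is assumed on the small values of the
conductances or on the geometry of $\cC$. In the exclusion process on
$\cC$, the two ends of a bond $b$ exchange their contents at rate
$\om(b)$. Faggionato \cite{F2} proved that, for almost every $\om$,
the diffusively rescaled particle density converges to the solution of
$\partial_t\rho=\nabla\cdot(\cD\nabla\rho)$, where $\cD$ is a
deterministic matrix. Following the strategy of \cite{N}, \cite{F1},
she derived this from a homogenization theorem for the resolvent of a
single random walk. Our purpose is to give a simpler proof of these two
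theorems.

\smallskip

The difficulty lies in the homogenization theorem. In \cite{F2} it is
obtained by two--scale convergence, along the lines of \cite{Z},
\cite{ZP}. One extracts two--scale limits of the solutions and of their
gradients, shows that the first limit is independent of the environment
and has weak derivatives, identifies the second one by testing against
a dense family of solenoidal forms, and finally upgrades weak
convergence to strong convergence. The extensions to point processes
and long jumps in \cite{F3}, \cite{F4}, \cite{F5} rest on the same
method, and we know of no other proof under the above hypotheses.
The hydrodynamic limit can also be deduced from a quenched invariance
principle \cite{RSS}, \cite{CFS}, but the available invariance
principles require further assumptions on the environment. The method
of the corrected empirical measure \cite{GJ} takes homogenization as
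an input.

\smallskip

We argue in the opposite direction: we start from a smooth solution
$u$ of the limit equation and build an approximate solution of the
discrete one. The discrete equation is written as a first order
system,
\[
\la w+\nabla^*J=f\,,\qquad J=\nabla w\,,
\]
where $\nabla$ is the gradient on $\cC$ weighted by the square roots of
the conductances. If a pair $(w,J)$ solves this system up to errors
which are small in $L^2$, then $w$ is close to the true solution. This
stability uses no ellipticity. The pair is built from the two
orthogonal decompositions attached to a bounded operator $G$, the
gradient on the space of environments. Approximation by elements of
$\Ran G$ gives the correction to $w$, and approximation by elements of
$\Ran G^*$ gives the correction to $J$. Both corrections are stationary
and square integrable, and they enter with a factor $\e$. Hence the
ergodic theorem is enough to estimate all errors. This argument, which
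takes the place of the whole two--scale analysis, is contained in
Lemmata \ref{le:corr}, \ref{le:leibniz} and Proposition \ref{pr:main}.
It gives strong convergence directly, and it does not use the
assumption $\cD>0$ made in \cite{F2}. (That this assumption can be
dropped is known from \cite{F3}, \cite{F4}.)

\smallskip

The ingredients have a long history. Expansions with correctors go
back, in random media, to \cite{PV}, \cite{Ko}; see \cite{JKO} and
\cite{AKM} for the accompanying correction of the current, and
\cite{DG} for Bernoulli clusters. Measuring the error through an
independent trial current is the idea of Prager and Synge \cite{PS}.
The density of divergences among functions of mean zero is a basic tool
of \cite{Z}, \cite{ZP}, and its dual form is \cite[Lemma 4.3]{F2}. A
symmetric treatment of a stochastic gradient and of its adjoint appears
in \cite{NVW}, for two--scale convergence in the mean. The expansions
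in \cite{AKM}, \cite{DG} use exact correctors, whose growth has to be
estimated. Our observation is that, for an almost sure statement
without rate, both correctors can be replaced by stationary
approximations carried by the cluster, and then no estimate on growth
or geometry is left to prove. The remaining steps are short versions of
known arguments, credited where they occur. Apart from textbook
analysis, we quote only the ergodic theorem and the existence of the
exclusion process.

\smallskip

In Section \ref{s:results} we describe the models and state the
hydrodynamic limit (Theorem \ref{th:hydro}) and the homogenization
results (Theorem \ref{th:hom} and Corollary \ref{co:semi}). Section
\ref{s:hydro} deduces the former from the latter. The correctors are
constructed in Section \ref{s:forms} and the approximate solutions in
Section \ref{s:approx}. Sections \ref{s:hom} and \ref{s:semi} complete
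the proofs of Theorem \ref{th:hom} and Corollary \ref{co:semi}.

\section{Models and results}\label{s:results}

\subsection{The environment}
Let $\bbE_d$ be the set of non--oriented nearest neighbor bonds of
$\bbZ^d$ and let $e_1,\dots,e_d$ be the canonical basis. We write
$\om(x,y)$ for $\om(\{x,y\})$ and define the translations by
$\tau_z\om(x,y)=\om(x+z,y+z)$. The law $\bbQ$ of the environment is
stationary and ergodic with respect to $(\tau_z)_{z\in\bbZ^d}$, and
satisfies:
\begin{itemize}
\item[(H1)] $\bbQ$ is a probability measure on
$\Om:=[0,c_0]^{\bbE_d}$, for some constant $c_0>0$;
\item[(H2)] $\bbQ(\Om_0)=1$, where $\Om_0$ is the set of $\om$ such
that the graph formed by the bonds with $\om(b)>0$ has exactly one
infinite connected component.
\end{itemize}
We call $\cC=\cC(\om)$ the vertex set of this component, with
$\cC(\om):=\emptyset$ for $\om\notin\Om_0$. We set
\[
\theta(\om):=\bbI_{0\in\cC(\om)}\,,\qquad m:=\int\theta\,d\bbQ\,.
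\]
By (H2) and stationarity, $m>0$. The diffusion matrix $\cD$ is the
symmetric non--negative matrix such that, for $a\in\bbR^d$,
\begin{equation}\label{eq:D}
a\cdot\cD a=\frac1m\inf_{\psi}\sum_{i=1}^d\int\om(0,e_i)
\bigl(a_i+\psi(\tau_{e_i}\om)-\psi(\om)\bigr)^2\,
\bbI_{0,e_i\in\cC(\om)}\,\bbQ(d\om)\,,
\end{equation}
where $\psi$ runs over the bounded Borel functions on $\Om$. We do not
assume that $\cD$ is invertible.

Let $A:=\sum_{i,j}\cD_{ij}\partial_{ij}$. Its semigroup and its
resolvent are
\[
P_tf(z):=E\bigl[f(z+\sqrt{2t}\,\cD^{1/2}N)\bigr]\,,\qquad
R_\la f:=\int_0^\infty e^{-\la t}P_tf\,dt\,,
\]
where $t,\la>0$ and $N$ is a standard Gaussian vector. On $L^2(\bbR^d)$
these are the Fourier multipliers $e^{-t\,k\cdot\cD k}$ and
$(\la+k\cdot\cD k)^{-1}$.

We use the multiparameter pointwise ergodic theorem \cite{T} in the
following standard form (see e.g.\ \cite[Proposition 3.1]{F3}). For
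each Borel function $g\in L^1(\bbQ)$ there is a Borel set $\Om[g]$ of
probability one such that
\begin{equation}\label{eq:erg}
\lim_{\e\downarrow0}\e^d\sum_{x\in\bbZ^d}\varphi(\e x)\,g(\tau_x\om)
=\int g\,d\bbQ\int\varphi\,dz
\qquad\forall\om\in\Om[g]\,,\ \forall\varphi\in C_c(\bbR^d)\,.
\end{equation}
All our results hold on one set $\Om_*\subset\Om_0\cap\Om[\theta]$ with
$\bbQ(\Om_*)=1$. It is defined at the end of Section \ref{s:forms} and
does not depend on any of the data appearing in the statements.
Throughout, $\e\in(0,1]$, and the dependence on $\om$ is mostly
omitted from the notation.

\subsection{The exclusion process on the infinite cluster}
For $\eta\in\{0,1\}^{\cC}$ and a bond $b\subset\cC$, let $\eta^b$ be
the configuration with the values at the two ends of $b$ interchanged.
By (H1) and \cite[Chapter I]{L}, there is a Feller process $\eta(t)$ on
$\{0,1\}^{\cC}$ whose generator acts on functions $\Phi$ of finitely
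many coordinates by
\[
\bbL\Phi(\eta)=\sum_{b\subset\cC}\om(b)
\bigl(\Phi(\eta^b)-\Phi(\eta)\bigr)\,.
\]
We denote by $\bbP_\nu$ and $\bbE_\nu$ its law and expectation when the
initial distribution is $\nu$, and we put
\[
\langle\varphi,\eta\rangle_\e:=\e^d\sum_{x\in\cC}\varphi(\e x)\,\eta_x\,.
\]
The following is \cite[Theorem 2.2]{F2}.

\begin{Th}\label{th:hydro}
Let $\om\in\Om_*$. Consider a Borel function $\rho_0:\bbR^d\to[0,1]$
and probability measures $\nu_\e$ on $\{0,1\}^{\cC}$ such that
\begin{equation}\label{eq:init}
\lim_{\e\downarrow0}\nu_\e\Bigl(\Bigl|\langle\varphi,\eta\rangle_\e
-\int\varphi\,\rho_0\,dz\Bigr|>\delta\Bigr)=0
\qquad\forall\delta>0\,,\ \forall\varphi\in C_c(\bbR^d)\,.
\end{equation}
Let $\rho(\cdot,t):=P_t\rho_0$ be the solution of
$\partial_t\rho=\nabla\cdot(\cD\nabla\rho)$ with initial datum
$\rho_0$. Then
\[
\lim_{\e\downarrow0}\bbP_{\nu_\e}\Bigl(\Bigl|
\langle\varphi,\eta(\e^{-2}t)\rangle_\e
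-\int\varphi(z)\rho(z,t)\,dz\Bigr|>\delta\Bigr)=0
\]
for every $t>0$, $\delta>0$ and $\varphi\in C_c(\bbR^d)$.
\end{Th}

\subsection{The random walk on the infinite cluster}
Let $\mu^\e:=\e^d\sum_{x\in\cC}\delta_{\e x}$. We write
$(\cdot,\cdot)_\e$, $\|\cdot\|_\e$ for the inner product and the norm
of $L^2(\mu^\e)$, and $(\cdot,\cdot)_0$, $\|\cdot\|_0$ for those of
$L^2(m\,dz)$. A continuous function on $\bbR^d$ is viewed as a function
on $\e\cC$ by restriction. The rescaled random walk has generator
\[
\cL^\e v(\e x)=\e^{-2}\sum_{y\in\cC:\,|y-x|=1}\om(x,y)
\bigl(v(\e y)-v(\e x)\bigr)\,,\qquad x\in\cC\,.
\]
For fixed $\e$ this operator is bounded on $L^1(\mu^\e)$ and on
$L^2(\mu^\e)$, where it is symmetric and non--positive. We set
$P^\e_t:=e^{t\cL^\e}$ and $R^\e_\la:=(\la-\cL^\e)^{-1}$. The $L^2$
operator norms of $R^\e_\la$ and $R_\la$ are at most $1/\la$.

Let $\cF$ be the space of continuous functions $f$ on $\bbR^d$ such
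that $(1+|z|)^nf(z)$ is bounded for every $n$. The operators $P_t$ and
$R_\la$ map $\cF$ into itself, because they are convolutions with
finite measures having all moments and
$1+|z|\leq(1+|z+y|)(1+|y|)$. Bounding a sum over $\cC$ by the sum over
$\bbZ^d$, we see that
\begin{equation}\label{eq:tail}
\lim_{r\uparrow\infty}\,\sup_{\e}\int_{|z|>r}|f|\,d\mu^\e=0
\qquad\forall f\in\cF\,.
\end{equation}
Together with \eqref{eq:erg} for $g=\theta$, this gives for
$\om\in\Om_*$
\begin{equation}\label{eq:dens}
\lim_{\e\downarrow0}\int f\,d\mu^\e=m\int f\,dz\,,\qquad
\lim_{\e\downarrow0}\|f\|_\e=\|f\|_0\qquad\forall f\in\cF\,.
\end{equation}

\begin{Def}
Let $f_\e\in L^2(\mu^\e)$ satisfy $\sup_\e\|f_\e\|_\e<\infty$, and let
$f\in L^2(m\,dz)$. We write $f_\e\rightharpoonup f$ (weak convergence)
if $(f_\e,\varphi)_\e\to(f,\varphi)_0$ for all
$\varphi\in C_c^\infty(\bbR^d)$. We write $f_\e\to f$ (strong
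convergence) if $(f_\e,\varphi_\e)_\e\to(f,\varphi)_0$ whenever
$\varphi_\e\rightharpoonup\varphi$.
\end{Def}

Since $C_c(\bbR^d)\subset\cF$, the next two statements contain Theorem
2.4 and Corollary 2.5 of \cite{F2}, with our set $\Om_*$ in the role of
the set of full measure used there.

\begin{Th}\label{th:hom}
Let $\om\in\Om_*$ and $\la>0$.
\begin{itemize}
\item[(i)] If $f_\e\rightharpoonup f$, then
$R^\e_\la f_\e\rightharpoonup R_\la f$.
\item[(ii)] If $f_\e\to f$, then $R^\e_\la f_\e\to R_\la f$.
\item[(iii)] If $f\in\cF$, then
$\lim_{\e\downarrow0}\|R^\e_\la f-R_\la f\|_\e=0$.
\end{itemize}
\end{Th}

\begin{Cor}\label{co:semi}
Let $\om\in\Om_*$, $t>0$ and $f\in\cF$. Then
\[
\lim_{\e\downarrow0}\|P^\e_tf-P_tf\|_\e=0\qquad\text{and}\qquad
\lim_{\e\downarrow0}\int|P^\e_tf-P_tf|\,d\mu^\e=0\,.
\]
\end{Cor}

\section{Proof of Theorem \ref{th:hydro}}\label{s:hydro}

The passage from many particles to one is made by the following
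variance bound. Estimates of this kind are known (see \cite{N},
\cite{F1}, \cite{CFS}); we include a direct proof.

\begin{Pro}\label{pr:var}
For $\om\in\Om_0$, $t>0$, $\varphi\in C_c(\bbR^d)$ and any initial
distribution $\nu$,
\[
\bbE_\nu\Bigl[\bigl(\langle\varphi,\eta(\e^{-2}t)\rangle_\e
-\langle P^\e_t\varphi,\eta(0)\rangle_\e\bigr)^2\Bigr]
\leq\frac{\e^d}{2}\,\|\varphi\|_\e^2\,.
\]
\end{Pro}

\begin{proof}
We may assume that $\eta(0)$ is a deterministic configuration $\xi$.
Put $a:=\langle P^\e_t\varphi,\xi\rangle_\e$ and, for
$v\in L^1(\mu^\e)$, let
$\Phi_v(\eta):=(\langle v,\eta\rangle_\e-a)^2$. An exchange at
$b=\{x,y\}$ increases $\langle v,\eta\rangle_\e$ by
$\Delta_b:=\e^d(v(\e y)-v(\e x))(\eta_x-\eta_y)$. Hence, if $v$ has
finite support,
\begin{equation}\label{eq:gen}
\e^{-2}\bbL\Phi_v(\eta)=2\bigl(\langle v,\eta\rangle_\e-a\bigr)
\langle\cL^\e v,\eta\rangle_\e
+\e^{-2}\sum_{b\subset\cC}\om(b)\Delta_b^2\,.
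\end{equation}
Both $\Phi_v$ and the right hand side depend continuously on
$v\in L^1(\mu^\e)$, uniformly in $\eta$. As the generator is closed,
$\Phi_v$ is in its domain and \eqref{eq:gen} holds for all
$v\in L^1(\mu^\e)$. The last term in \eqref{eq:gen} is at most
$\e^d(v,-\cL^\e v)_\e$, because $|\eta_x-\eta_y|\leq1$.

Now take $v_s:=P^\e_{t-s}\varphi$, so that $\partial_sv_s=-\cL^\e v_s$
in $L^1(\mu^\e)$. The derivative $\partial_s\Phi_{v_s}$ cancels the
first term on the right of \eqref{eq:gen}. Therefore
\[
\frac{d}{ds}\,\bbE_\nu\bigl[\Phi_{v_s}(\eta(\e^{-2}s))\bigr]
\leq\e^d(v_s,-\cL^\e v_s)_\e
=\frac{\e^d}{2}\,\frac{d}{ds}\|v_s\|_\e^2\,.
\]
It remains to integrate over $[0,t]$, using $\Phi_{v_0}(\xi)=0$ and
$v_t=\varphi$.
\end{proof}

We now prove Theorem \ref{th:hydro}, assuming Corollary \ref{co:semi}.
By Proposition \ref{pr:var} and \eqref{eq:dens}, the difference between
$\langle\varphi,\eta(\e^{-2}t)\rangle_\e$ and
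$\langle P^\e_t\varphi,\eta(0)\rangle_\e$ tends to zero in probability.
Next,
\[
\bigl|\langle P^\e_t\varphi-P_t\varphi,\eta(0)\rangle_\e\bigr|
\leq\int|P^\e_t\varphi-P_t\varphi|\,d\mu^\e\longrightarrow0\,.
\]
Finally, since $\eta_x$ and $\rho_0$ take values in $[0,1]$, a cutoff
and \eqref{eq:tail} extend \eqref{eq:init} to all test functions in
$\cF$. In particular $\langle P_t\varphi,\eta(0)\rangle_\e$ converges
in probability to
$\int(P_t\varphi)\rho_0\,dz=\int\varphi\,P_t\rho_0\,dz$. \qed

\section{Square integrable forms}\label{s:forms}

Let $H$ be the Hilbert space of the functions in $L^2(\bbQ)$ which
vanish where $\theta=0$, with inner product
$(g,g'):=m^{-1}\int gg'\,d\bbQ$. Note that $\|\theta\|=1$. The elements
$F=(F_1,\dots,F_d)$ of $H^d$ are the square integrable forms. Put
\[
s_i(\om):=\theta(\om)\sqrt{\om(0,e_i)}\,,
\]
so that $s_i(\om)\neq0$ only if both $0$ and $e_i$ belong to
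$\cC(\om)$. The formulas
\[
T_ig:=s_i\,(g\circ\tau_{e_i})\,,\qquad
T_i^*g:=(s_ig)\circ\tau_{-e_i}
\]
thus define bounded operators on $H$, which are adjoint to each other
by stationarity. Moreover $T_i\theta=s_i$. We define $G:H\to H^d$ and
its adjoint by
\[
G_i:=T_i-s_i\,,\qquad Gg:=(G_1g,\dots,G_dg)\,,\qquad
G^*F=\sum_iG_i^*F_i\,,
\]
where $G_i^*=T_i^*-s_i$. Let $\sigma^j\in H^d$ be the form with
components $\sigma^j_i:=\delta_{ij}s_i$. Replacing $\psi$ by
$\theta\psi$ does not change the integrals in \eqref{eq:D}, and bounded
functions are dense in $H$. Hence \eqref{eq:D} reads
\begin{equation}\label{eq:Dbis}
a\cdot\cD a=\inf_{\psi\in H}
\Bigl\|\sum_ja_j\sigma^j+G\psi\Bigr\|^2\,.
\end{equation}
Let $h^j$ be the orthogonal projection of $\sigma^j$ on $\Ker G^*$.

\begin{Le}\label{le:corr}
For each $n\geq1$ there exist $\psi^j\in H$ and $F^{ij}\in H^d$,
$1\leq i,j\leq d$, such that
\begin{equation}\label{eq:res}
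\alpha^j:=h^j-\sigma^j-G\psi^j\,,\qquad
\beta^{ij}:=T_i^*h^j_i-\cD_{ij}\theta-G^*F^{ij}
\end{equation}
all have norm at most $1/n$.
\end{Le}

\begin{proof}
We use the two orthogonal decompositions
\[
H^d=\Ker G^*\oplus\overline{\Ran G}\,,\qquad
H=\Ker G\oplus\overline{\Ran G^*}\,.
\]
By the first one, $h^j-\sigma^j\in\overline{\Ran G}$, which gives
$\psi^j$. It also shows that the infimum in \eqref{eq:Dbis} equals
$\|\sum_ja_jh^j\|^2$, so that
\[
\cD_{ij}=(h^i,h^j)=(\sigma^i,h^j)=(T_i\theta,h^j_i)
=(\theta,T_i^*h^j_i)\,.
\]
Thus $T_i^*h^j_i-\cD_{ij}\theta$ is orthogonal to $\theta$. The second
decomposition then gives $F^{ij}$, once we know that
$\Ker G\subset\bbR\theta$.

Let $Gg=0$. By stationarity, almost surely
$g(\tau_x\om)=g(\tau_y\om)$ for every bond $\{x,y\}\subset\cC(\om)$ of
positive conductance. As the cluster is connected, $g(\tau_x\om)$ takes
the same value at all $x\in\cC(\om)$. This value is
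$\sup_{x\in\cC(\om)}g(\tau_x\om)$, a translation invariant measurable
function of $\om$. By ergodicity it is almost surely a constant $c$,
and so $g=c\,\theta$.
\end{proof}

We fix Borel versions, vanishing where $\theta=0$, of $h^j$ and, for
each $n$, of $\psi^j$ and $F^{ij}$. From now on $T_i$, $T_i^*$, $G$,
$G^*$ and \eqref{eq:res} are understood pointwise. Let $\cG$ be the
countable family made of $\theta$ and of the scalar components of
$h^j$, $\psi^j$, $F^{ij}$, $\alpha^j$, $\beta^{ij}$, for all $i,j,n$.

\begin{Def}
$\Om_*$ is the set of $\om\in\Om_0$ such that
\begin{itemize}
\item[(a)] $G^*h^j(\tau_x\om)=0$ for all $j$ and all $x\in\bbZ^d$;
\item[(b)] $\om$ belongs to $\Om[g^2]$, $\Om[(T_ig)^2]$ and
$\Om[(T_i^*g)^2]$ for all $i$ and all $g\in\cG$.
\end{itemize}
\end{Def}

These are countably many almost sure conditions, hence
$\bbQ(\Om_*)=1$. Since $\theta^2=\theta$, we have
$\Om_*\subset\Om[\theta]$.

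\section{Approximate solutions}\label{s:approx}

Fix $\om\in\Om_*$. We extend the elements of $L^2(\mu^\e)$ by zero to
$\e\bbZ^d$. To a function or form $g$ on $\Om$ we associate
\[
[g](z):=g(\tau_{z/\e}\om)\,,\qquad z\in\e\bbZ^d\,.
\]
If $g$ vanishes where $\theta=0$, then $[g]$ vanishes outside $\e\cC$.
The restriction of $\varphi\in C_c(\bbR^d)$ to $\e\cC$ is
$[\theta]\varphi$. By (b) and \eqref{eq:erg},
\begin{equation}\label{eq:norm}
\lim_{\e\downarrow0}\bigl\|[g]\varphi\bigr\|_\e=\|g\|\,\|\varphi\|_0
\qquad\forall\varphi\in C_c(\bbR^d)\,,
\end{equation}
whenever $g$ belongs to $\cG$, $T_i\cG$ or $T_i^*\cG$. Below, $O(\e)$
denotes a term whose norm $\|\cdot\|_\e$ is at most $C\e$ for small
$\e$, where $C$ may depend on everything except $\e$.

The weighted gradient
$\nabla=(\nabla_1,\dots,\nabla_d):L^2(\mu^\e)\to L^2(\mu^\e)^d$ and its
adjoint $\nabla^*J=\sum_i\nabla_i^*J_i$ are the bounded operators given
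by
\begin{align*}
\nabla_iv(z)&:=\e^{-1}[s_i](z)\bigl(v(z+\e e_i)-v(z)\bigr)\,,\\
\nabla_i^*v(z)&\phantom{:}=\e^{-1}\bigl(([s_i]v)(z-\e e_i)
-([s_i]v)(z)\bigr)\,.
\end{align*}
They satisfy $-\cL^\e=\nabla^*\nabla$.

\begin{Le}\label{le:leibniz}
For $g\in\cG$ and $\varphi\in C_c^\infty(\bbR^d)$,
\begin{align}
\nabla_i\bigl([g]\varphi\bigr)
&=\e^{-1}[G_ig]\,\varphi+[T_ig]\,\partial_i\varphi+O(\e)\,,
\label{eq:L1}\\
\nabla_i^*\bigl([g]\varphi\bigr)
&=\e^{-1}[G_i^*g]\,\varphi-[T_i^*g]\,\partial_i\varphi+O(\e)\,.
\label{eq:L2}
\end{align}
\end{Le}

\begin{proof}
By the definitions, the two left hand sides at $z$ are equal to
\begin{align*}
&\e^{-1}[G_ig](z)\,\varphi(z)
+[T_ig](z)\,\frac{\varphi(z+\e e_i)-\varphi(z)}{\e}\,,\\
&\e^{-1}[G_i^*g](z)\,\varphi(z)
-[T_i^*g](z)\,\frac{\varphi(z)-\varphi(z-\e e_i)}{\e}\,.
\end{align*}
Each difference quotient differs from $\partial_i\varphi(z)$ by at most
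$\e\chi(z)$, for a fixed $\chi\in C_c(\bbR^d)$. We conclude by
\eqref{eq:norm}.
\end{proof}

\begin{Pro}\label{pr:main}
Let $\la>0$, $u\in C_c^\infty(\bbR^d)$ and $f:=\la u-Au$. Then
\[
\lim_{\e\downarrow0}\|R^\e_\la f-u\|_\e=0\,.
\]
\end{Pro}

\begin{proof}
Fix $n$, take the corresponding $\psi^j$ and $F^{ij}$, and set
\[
w:=u+\e\sum_j[\psi^j]\,\partial_ju\,,\qquad
J:=\sum_j[h^j]\,\partial_ju+\e\sum_{i,j}[F^{ij}]\,\partial_{ij}u\,.
\]
By \eqref{eq:norm}, the two terms carrying a factor $\e$ are $O(\e)$.
We apply \eqref{eq:L1} to $w$, recalling that $G_i\theta=0$ and
$T_i\theta=s_i$, and we apply \eqref{eq:L2} to $J$. This yields
\begin{align*}
\nabla w&=\sum_j[\sigma^j+G\psi^j]\,\partial_ju+O(\e)\,,\\
\nabla^*J&=\e^{-1}\sum_j[G^*h^j]\,\partial_ju
-\sum_{i,j}[T_i^*h^j_i-G^*F^{ij}]\,\partial_{ij}u+O(\e)\,.
\end{align*}
The term of order $\e^{-1}$ vanishes by (a). As
$f-\la w=-\sum_{i,j}[\cD_{ij}\theta]\,\partial_{ij}u+O(\e)$, the errors
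in the first order system are
\begin{align*}
r_0&:=f-\la w-\nabla^*J=\sum_{i,j}[\beta^{ij}]\,\partial_{ij}u+O(\e)\,,\\
r_1&:=J-\nabla w=\sum_j[\alpha^j]\,\partial_ju+O(\e)\,.
\end{align*}
Hence, by \eqref{eq:norm} and Lemma \ref{le:corr},
\begin{equation}\label{eq:small}
\limsup_{\e\downarrow0}\bigl(\|r_0\|_\e+\|r_1\|_\e\bigr)
\leq\frac1n\Bigl(\sum_{i,j}\|\partial_{ij}u\|_0
+\sum_j\|\partial_ju\|_0\Bigr)\,.
\end{equation}

The function $v:=R^\e_\la f-w$ solves
$\la v+\nabla^*\nabla v=r_0+\nabla^*r_1$. Multiplying by $v$ we get
\[
\la\|v\|_\e^2+\|\nabla v\|_\e^2=(r_0,v)_\e+(r_1,\nabla v)_\e\,,
\]
and therefore, by Young's inequality,
\[
\la\|v\|_\e^2\leq\la^{-1}\|r_0\|_\e^2+\|r_1\|_\e^2\,.
\]
Since $w=u+O(\e)$, this bound and \eqref{eq:small} show that
$\limsup_{\e\downarrow0}\|R^\e_\la f-u\|_\e\leq C/n$, with $C$
depending only on $u$ and $\la$. The left hand side does not depend on
$n$, so it is zero.
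\end{proof}

\section{Proof of Theorem \ref{th:hom}}\label{s:hom}

We begin with (iii). Let $f\in\cF$, $u\in C_c^\infty(\bbR^d)$ and
$f':=\la u-Au$, so that $R_\la f'=u$. Then
\[
\|R^\e_\la f-R_\la f\|_\e\leq\la^{-1}\|f-f'\|_\e
+\|R^\e_\la f'-u\|_\e+\|R_\la(f'-f)\|_\e\,.
\]
By Proposition \ref{pr:main} and \eqref{eq:dens}, the upper limit of
the right hand side is at most $2\la^{-1}\|f-f'\|_0$. This can be made
arbitrarily small, because $(\la-A)C_c^\infty(\bbR^d)$ is dense in
$L^2(\bbR^d)$. Indeed, a function $p\in L^2(\bbR^d)$ orthogonal to this
space satisfies $(\la+k\cdot\cD k)\hat p(k)=0$, hence $p=0$.

\smallskip

For (i), let $f_\e\rightharpoonup f$. The limit
$(f_\e,\varphi)_\e\to(f,\varphi)_0$ extends to all $\varphi\in\cF$:
approximate $\varphi$ in $\|\cdot\|_0$ by elements of
$C_c^\infty(\bbR^d)$, and use \eqref{eq:dens} and the bound on
$\|f_\e\|_\e$. The norms $\|R^\e_\la f_\e\|_\e$ are bounded, and by
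symmetry and (iii) we have, for $\varphi\in C_c^\infty(\bbR^d)$,
\[
(R^\e_\la f_\e,\varphi)_\e=(f_\e,R^\e_\la\varphi)_\e
=(f_\e,R_\la\varphi)_\e+o(1)\longrightarrow
(f,R_\la\varphi)_0=(R_\la f,\varphi)_0\,.
\]

\smallskip

For (ii), let $f_\e\to f$ and $\varphi_\e\rightharpoonup\varphi$. The
norms $\|R^\e_\la f_\e\|_\e$ are again bounded. By (i),
$R^\e_\la\varphi_\e\rightharpoonup R_\la\varphi$, and so
\[
(R^\e_\la f_\e,\varphi_\e)_\e=(f_\e,R^\e_\la\varphi_\e)_\e
\longrightarrow(f,R_\la\varphi)_0=(R_\la f,\varphi)_0\,.
\]
This completes the proof. \qed

\section{Proof of Corollary \ref{co:semi}}\label{s:semi}

We use Euler's formula for the exponential. Given $n\geq1$, let
$\la:=n/t$, $K^\e:=\la R^\e_\la$ and $K:=\la R_\la$. By the spectral
theorem, the operator norms of $P^\e_t-(K^\e)^n$ on $L^2(\mu^\e)$ and
of $P_t-K^n$ on $L^2(m\,dz)$ are at most
\[
\delta_n:=\sup_{s\geq0}\bigl|e^{-s}-(1+s/n)^{-n}\bigr|\,,
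\]
and $\delta_n\to0$ by Dini's theorem on $[0,\infty]$. Since $K^\e$ is a
contraction and $K\cF\subset\cF$, Theorem \ref{th:hom} (iii) gives
\[
\|(K^\e)^nf-K^nf\|_\e\leq\sum_{k=0}^{n-1}\|(K^\e-K)K^kf\|_\e
\longrightarrow0\qquad\text{as }\e\downarrow0\,.
\]
Hence, by \eqref{eq:dens},
\[
\limsup_{\e\downarrow0}\|P^\e_tf-P_tf\|_\e
\leq\delta_n\|f\|_0+\|K^nf-P_tf\|_0\leq2\delta_n\|f\|_0\,.
\]
Letting $n\uparrow\infty$ proves the first claim.

\smallskip

The second claim follows from conservation of mass by Scheff\'e's
argument, as in \cite{RSS}, \cite{CFS}. By linearity we may take
$f\geq0$. Then $p_\e:=P^\e_tf$ and $p:=P_tf$ are non--negative, so that
\[
|p_\e-p|=(p_\e-p)+2(p-p_\e)^+\leq(p_\e-p)+2p^{1/2}|p_\e-p|^{1/2}\,.
\]
The transition probabilities of the walk are symmetric, whence
$\int p_\e\,d\mu^\e=\int f\,d\mu^\e$. By H\"older's inequality,
\[
\int|p_\e-p|\,d\mu^\e\leq\int(f-p)\,d\mu^\e
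+2\Bigl(\int p^{2/3}\,d\mu^\e\Bigr)^{3/4}\|p_\e-p\|_\e^{1/2}\,.
\]
Both $f-p$ and $p^{2/3}$ belong to $\cF$. By \eqref{eq:dens}, the first
integral on the right tends to $m\int(f-P_tf)\,dz=0$ and the second one
stays bounded. The first claim now concludes the proof. \qed

\end{document}
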